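\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Qc}{\mathcal{Q}}

\title[Morrey-type spaces on Lipschitz domains: a short proof]{A Short Proof of the Intrinsic Characterizations of Besov-Triebel-Lizorkin-Morrey-type Spaces on Lipschitz Domains}
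\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yao's Littlewood-Paley characterization of the spaces $\mathscr B_{pq}^{s\tau}$, $\mathscr F_{pq}^{s\tau}$ and $\mathscr N_{pq}^{s\tau}$ on a special Lipschitz domain, for all indices. It rests on two properties of one positive integral operator on $\mathbb Z_{\ge0}\times\mathbb R^n$. The only maximal estimate needed is the scalar Hardy-Littlewood theorem.

The characterization via derivatives then follows from the fundamental theorem of calculus. We also show that the pure derivatives suffice, which answers a question of Yao.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=\{(x',x_n):x_n>\rho(x')\}\subset\R^n$, with $\rho$ Lipschitz, be a \textit{special Lipschitz domain}. Function spaces on $\Omega$ are defined by restriction, so their norms are infima over extensions. Rychkov \cite[Theorem 3.2]{Ry} showed that the Besov and Triebel-Lizorkin norms can be computed inside $\Omega$, by convolving with kernels supported in a cone. Shi and Yao \cite{SY} showed that these spaces have equivalent norms via derivatives. Yao \cite{Yao} extended both results to the Besov-type spaces $\Bs_{pq}^{s\tau}$, the Triebel-Lizorkin-type spaces $\Fs_{pq}^{s\tau}$ and the Besov-Morrey spaces $\Ns_{pq}^{s\tau}$, and so to the endpoint $\Fs_{\infty q}^s$. In this paper we give simpler proofs of Yao's two theorems.

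Let $\Qc$ be the set of dyadic cubes $Q_{J,v}=2^{-J}(v+[0,1)^n)$, $J\in\Z$, $v\in\Z^n$, and put $J_+=\max(0,J)$. Throughout the paper
\[
0<p,q\le\infty,\qquad s\in\R,\qquad\tau\ge0,\qquad\text{with }p<\infty\text{ for }\Fs_{pq}^{s\tau}.
\]
The usual changes are made for infinite exponents. The other notations are explained in Section \ref{Sec::Not}.

\begin{thm}[{Littlewood-Paley type characterizations, \cite[Theorem 1]{Yao}}]\label{Thm::LP}
Let $\Omega$ be a special Lipschitz domain and let $\phi$ be a Littlewood-Paley family associated with $\Omega$. Then for all $f\in\Ss'(\Omega)$,
\begin{align*}
\|f\|_{\Bs_{pq}^{s\tau}(\Omega)}&\approx\sup_{Q_{J,v}\in\Qc}2^{nJ\tau}\Big(\sum_{j\ge J_+}2^{jsq}\|\phi_j\ast f\|_{L^p(Q_{J,v}\cap\Omega)}^q\Big)^{\frac1q};\\
\|f\|_{\Fs_{pq}^{s\tau}(\Omega)}&\approx\sup_{Q_{J,v}\in\Qc}2^{nJ\tau}\Big(\int_{Q_{J,v}\cap\Omega}\Big(\sum_{j\ge J_+}2^{jsq}|\phi_j\ast f|^q\Big)^{\frac pq}dx\Big)^{\frac1p};\\
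\|f\|_{\Ns_{pq}^{s\tau}(\Omega)}&\approx\Big(\sum_{j\ge0}\sup_{Q_{J,v}\in\Qc}2^{(js+nJ\tau)q}\|\phi_j\ast f\|_{L^p(Q_{J,v}\cap\Omega)}^q\Big)^{\frac1q}.
\end{align*}
In each line one side is finite if and only if the other is, and the constants are independent of $f$ and $\Omega$. In particular
\[
\|f\|_{\Fs_{\infty q}^s(\Omega)}\approx\sup_{Q_{J,v}\in\Qc}\Big(2^{nJ}\int_{Q_{J,v}\cap\Omega}\sum_{j\ge J_+}2^{jsq}|\phi_j\ast f|^q\,dx\Big)^{\frac1q}.
\]
\end{thm}

\begin{thm}[{Equivalent norms via derivatives, \cite[Theorem 2]{Yao}}]\label{Thm::Der}
Let $\Omega$ be a special or a bounded Lipschitz domain, let $\As\in\{\Bs,\Fs,\Ns\}$ and let $m\ge1$ be an integer. Then for all $f\in\Ss'(\Omega)$,
\[
\|f\|_{\As_{p,q}^{s,\tau}(\Omega)}\approx\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{\As_{p,q}^{s-m,\tau}(\Omega)}.
\]
In particular the same holds for the spaces $\Fs_{\infty q}^s(\Omega)$.
\end{thm}

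In Corollary \ref{Cor::Pure} we deduce that only $f,\partial_1^mf,\dots,\partial_n^mf$ are needed on the right, as asked in \cite[Section 4]{Yao}.

\begin{rem}[Comparison with the earlier proof]
The proof of Theorem \ref{Thm::LP} in \cite{Yao} follows \cite{Ry}, as does the related extension theorem in \cite[Section 3]{GHS}. It first characterizes the spaces by Peetre maximal functions, using a reflection across $\partial\Omega$. It then removes the maximal functions by combining a Str\"omberg-Torchinsky inequality from \cite{Ry}, a summation lemma from \cite{YY}, a localized maximal estimate, the Fefferman-Stein inequality, and the maximal theorem on Morrey spaces.

We replace this chain by one positive operator $T_N$, which averages over scale and position at the same time. Its kernel is a negative power of a submultiplicative weight, so $T_Nu$ satisfies a Harnack inequality. We prove two facts.
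\begin{itemize}
\item $T_N$ is bounded on the three sequence spaces when $p,q>1$ (Lemma \ref{Lem::Bdd}).
\item If $u$ has polynomial growth and $u\lesssim T_Nu$ for all $N$, then $(T_Nu)^r\lesssim T_{Nr}(u^r)$ for $0<r<1$ (Lemma \ref{Lem::RH}).
\end{itemize}
Neither fact involves $\Omega$. Together they give one estimate, Proposition \ref{Prop::Main}. Applied on $\Omega$ it is one half of Theorem \ref{Thm::LP}, and applied on $\R^n$ it is the other half. No result on function spaces is quoted.

For Theorem \ref{Thm::Der}, the argument in \cite{Yao} commutes derivatives with the extension operator by means of the anti-derivative theorem \cite[Theorem 1.5(ii)]{SY}. We use Theorem \ref{Thm::LP} and the explicit identity \eqref{Eqn::Div} instead.
\end{rem}

\begin{rem}[Sources of the ideas]
Lemma \ref{Lem::Psi} and the operator \eqref{Eqn::E} are due to Rychkov \cite{Ry}, and Lemma \ref{Lem::AO} is the standard almost orthogonality estimate. Lemma \ref{Lem::RH} is a form of the absorption argument of Str\"omberg and Torchinsky \cite[Chapter V]{ST}, with finiteness handled in two steps as in \cite{Ry,Ul}. The operator $T_N$ is an analog of the almost diagonal matrices of \cite{FJ}, and the use of submultiplicative weights with reproducing formulas is familiar from coorbit theory \cite{FG,Ra}. In Lemma \ref{Lem::Bdd} the duality argument is classical (cf.\ \cite{St,FS}); a finer analysis of averages on such sequence spaces is in \cite{BHYY}. Identities like \eqref{Eqn::Div} underlie the classical integral representations in \cite{BIN}. Our contribution is an arrangement of these ideas in which the other steps are not needed.
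\end{rem}

\section{Function Spaces and Notations}\label{Sec::Not}

For an open set $\Omega\subseteq\R^n$ let $\Ss'(\Omega)=\{F|_\Omega:F\in\Ss'(\R^n)\}$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, points and scales involved, and $A\approx B$ if $A\lesssim B\lesssim A$. Quasi-norms are called norms and may take the value $\infty$.

\begin{defn}\label{Defn::LP}
A sequence $\phi=(\phi_j)_{j=0}^\infty\subset\Ss(\R^n)$ is \textbf{regular} if
\begin{enumerate}[label=(P.\alph*)]
\item\label{Pa} all moments of $\phi_1$ vanish;
\item\label{Pb} $\phi_j(x)=2^{(j-1)n}\phi_1(2^{j-1}x)$ for $j\ge1$.
\end{enumerate}
It is a \textbf{Littlewood-Paley family associated with} an open set $\Omega$ if, in addition,
\begin{enumerate}[label=(P.\alph*),start=3]
\item\label{Pc} $\sum_{j\ge0}\phi_j=\delta_0$ in $\Ss'(\R^n)$;
\item\label{Pd} all $\phi_j$ are supported in a closed convex cone $K$ (with vertex $0$) such that $\Omega-K\subseteq\Omega$.
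\end{enumerate}
\end{defn}

For a special Lipschitz domain the cone $K=\{x_n\le-\|\nabla\rho\|_{L^\infty}|x'|\}$ satisfies $\Omega-K\subseteq\Omega$, so this definition includes the families in \cite{Yao}. A family supported in this cone always exists \cite[Theorem 4.1(a)]{Ry}; we need this fact only for Theorem \ref{Thm::Der}.

Suppose $\theta\in\Ss(\R^n)$ is supported in $K$ and $x\in\Omega$. Then $\theta(x-\cdot)$ is supported in $\Omega$, and cutting it off at infinity shows that it is a limit in $\Ss(\R^n)$ of functions in $C_c^\infty(\Omega)$. Hence $\theta\ast F(x)$ depends only on $f=F|_\Omega$. We denote it by $\theta\ast f(x)$.

We view a sequence of functions $u=(u_j)_{j=0}^\infty$ as a function on $\Hb:=\Z_{\ge0}\times\R^n$. The \textit{Carleson box} over a cube $Q$ of side length $\ell(Q)$ is $\widehat Q:=\{(j,x)\in\Hb:x\in Q,\ 2^{-j}\le\ell(Q)\}$.

\begin{defn}
Let $\|g\|_{M^p_\tau}:=\sup_{Q\in\Qc}|Q|^{-\tau}\|g\|_{L^p(Q)}$, and for measurable $u$ on $\Hb$ let
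\begin{gather*}
\|u\|_{\ell^qL^p_\tau}:=\sup_{Q\in\Qc}|Q|^{-\tau}\|\1_{\widehat Q}u\|_{\ell^q(L^p)},\qquad
\|u\|_{L^p_\tau\ell^q}:=\sup_{Q\in\Qc}|Q|^{-\tau}\|\1_{\widehat Q}u\|_{L^p(\ell^q)},\\
\|u\|_{\ell^qM^p_\tau}:=\big\|(\|u_j\|_{M^p_\tau})_j\big\|_{\ell^q}.
\end{gather*}
We denote these three spaces by $X=X(p,q,\tau)$ when $\As=\Bs,\Fs,\Ns$ respectively.
\end{defn}

In all three cases the definition gives
\begin{equation}\label{Eqn::Power}
\|u\|_X^r=\big\||u|^r\big\|_{X_r},\qquad\text{where }X_r:=X(p/r,q/r,\tau r),\quad r>0.
\end{equation}

\begin{defn}
Fix $\lambda_0\in\Ss(\R^n)$ such that $\hat\lambda_0$ is supported in $\{|\xi|<2\}$ and equals $1$ on $\{|\xi|<1\}$. Put $\hat\lambda_j(\xi)=\hat\lambda_0(2^{-j}\xi)-\hat\lambda_0(2^{1-j}\xi)$ for $j\ge1$. The spaces $\As_{pq}^{s\tau}$ consist of the $F\in\Ss'(\R^n)$, respectively $f\in\Ss'(\Omega)$, with finite norm
\[
\|F\|_{\As_{pq}^{s\tau}(\R^n)}:=\|(2^{js}\lambda_j\ast F)_j\|_X,\qquad
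\|f\|_{\As_{pq}^{s\tau}(\Omega)}:=\inf\{\|F\|_{\As_{pq}^{s\tau}(\R^n)}:F|_\Omega=f\}.
\]
Since $\As,p,q,\tau$ stay fixed, we abbreviate these norms to $\|F\|_{s,\R^n}$ and $\|f\|_{s,\Omega}$.
\end{defn}

\begin{rem}\label{Rmk::Spaces}
\begin{enumerate}[(i)]
\item $\lambda$ is a Littlewood-Paley family associated with $\R^n$, with $K=\R^n$.
\item The Frazier-Jawerth space $\Fs_{\infty q}^s$ is $\Bs_{qq}^{s,1/q}$; see \cite{FJ} and \cite[Proposition 2.4]{YSY}. We take this as its definition, so the last assertions of Theorems \ref{Thm::LP} and \ref{Thm::Der} are special cases.
\item A \textit{bounded Lipschitz domain} is a bounded open set $\Omega$ that agrees, near each point of $\overline\Omega$, with an orthogonal image of a special Lipschitz domain.
\end{enumerate}
\end{rem}

\section{Proof of the Theorems}

The following operator carries all the estimates.

\begin{defn}
For $a=(j,x)$ and $b=(k,y)$ in $\Hb$, for $N>0$ and for measurable $u\ge0$ on $\Hb$, let
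\[
w(a,b):=2^{|j-k|}+2^j|x-y|,\qquad
T_Nu(a):=\sum_{k=0}^\infty2^{kn}\int_{\R^n}w(a,b)^{-N}u(b)\,dy.
\]
\end{defn}

Clearly $w\ge1$. For a third point $c=(l,z)$ we have
\[
w(a,b)w(b,c)\ge2^{|j-k|+|k-l|}+2^j|x-y|+2^{|j-k|}2^k|y-z|\ge w(a,c).
\]
Thus $w(b,c)^{-N}\le w(a,b)^Nw(a,c)^{-N}$, and integrating in $c$ gives the \textit{Harnack inequality}
\begin{equation}\label{Eqn::Harnack}
T_Nu(b)\le w(a,b)^N\,T_Nu(a),\qquad a,b\in\Hb.
\end{equation}

We begin with two known facts on kernels, and include their proofs.

\begin{lemma}\label{Lem::Psi}
Let $\phi$ satisfy \ref{Pa}--\ref{Pd}. Then
\begin{equation}\label{Eqn::Phi0}
\phi_1(x)=2^n\phi_0(2x)-\phi_0(x),\qquad\int\phi_0=1,\qquad\int x^\alpha\phi_0\,dx=0\quad(\alpha\ne0).
\end{equation}
Moreover there is a regular $\psi$, supported in $K$, such that $\sum_j\psi_j\ast\phi_j\ast F=F$ for all $F\in\Ss'(\R^n)$.
\end{lemma}

\begin{proof}
We have $\hat\phi_0(\xi)=1-\sum_{j\ge0}\hat\phi_1(2^{-j}\xi)$, where the series converges locally uniformly because $\hat\phi_1(0)=0$. This gives the first two identities. The third follows from $0=\int x^\alpha\phi_1=(2^{-|\alpha|}-1)\int x^\alpha\phi_0$.

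Put $c_j(\xi)=\hat\phi_0(2^{-j}\xi)$ for $j\ge0$ and $c_{-1}=0$, so that $\hat\phi_j=c_j-c_{j-1}$. Define
\[
\hat\psi_j:=(c_j+c_{j-1})(2-c_j^2-c_{j-1}^2).
\]
Each $\psi_j$ is a linear combination of convolution products of dilates of $\phi_0$, so it is a Schwartz function supported in $K$. Condition \ref{Pb} is clear, and \ref{Pa} holds because $c_0-1$ and $c_1-1$ vanish to infinite order at $0$. Finally $\sum_{j\le J}\hat\psi_j\hat\phi_j$ telescopes to $2c_J^2-c_J^4$, which is the Fourier transform of an approximate identity.
\end{proof}

\begin{lemma}\label{Lem::AO}
Let $\theta$ be regular, $N>0$ and $0\le j\le k$. If $H=2^{-jn}h(2^{-j}\cdot)$ lies in a fixed bounded subset of $\Ss(\R^n)$, then
\begin{equation}\label{Eqn::AO1}
|h\ast\theta_k(x)|\lesssim2^{jn}2^{-N(k-j)}(1+2^j|x|)^{-N}.
\end{equation}
Consequently, if $\eta$ and $\theta$ are regular, then for all $a=(j,x)$ and $b=(k,y)$ in $\Hb$,
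\begin{equation}\label{Eqn::AO2}
|\eta_j\ast\theta_k(x-y)|\lesssim2^{kn}w(a,b)^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $2^{-jn}(h\ast\theta_k)(2^{-j}\cdot)$ is $\hat H(\xi)\hat\theta_k(2^j\xi)$. The second factor is $\hat\theta_0(\xi)$ if $k=0$, and $\hat\theta_1(2^{1+j-k}\xi)$ otherwise. Since $|\partial^\alpha\hat\theta_1(\xi)|\lesssim_\alpha|\xi|^N$ by \ref{Pa}, each derivative of this factor is $O(2^{-N(k-j)}(1+|\xi|)^N)$. So $2^{N(k-j)}\hat H\cdot\hat\theta_k(2^j\cdot)$ stays in a bounded subset of $\Ss(\R^n)$, and so does its inverse Fourier transform. This is \eqref{Eqn::AO1}.

For \eqref{Eqn::AO2}, let $h$ be the factor with the smaller index and use $w(a,b)\le2^{|j-k|}(1+2^{\min(j,k)}|x-y|)$.
\end{proof}

We now prove the two properties of $T_N$. Recall that the Hardy-Littlewood maximal operator $\M$ is bounded on $L^t(\R^n)$ for $1<t\le\infty$.

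\begin{lemma}\label{Lem::Bdd}
If $p,q>1$ and $N>2n+n\tau$, then $\|T_Nu\|_X\lesssim\|u\|_X$ for all $u\ge0$.
\end{lemma}

\begin{proof}
For integers $|l|\le\mu$, let $A_{l,\mu}u(j,x)$ be the mean value of $u_{j+l}$ on the ball $B(x,2^{\mu-j})$, where $u_k=0$ for $k<0$. If $w(a,b)\le2^\mu$, then $|j-k|\le\mu$ and $|x-y|\le2^{\mu-j}$. Splitting according to the size of $w$ therefore gives
\[
T_Nu\lesssim\sum_{\mu\ge0}2^{\mu(2n-N)}\sum_{|l|\le\mu}A_{l,\mu}u.
\]
By the triangle inequality it suffices to show that $\|A_{l,\mu}u\|_X\lesssim2^{\mu n\tau}\|u\|_X$, uniformly in $l$ and $\mu$.

A translate of a dyadic cube is covered by $2^n$ dyadic cubes of the same size. So by Minkowski's inequality, averaging over balls of a fixed radius has norm at most $2^n$ on $M^p_\tau$. This settles the case $X=\ell^qM^p_\tau$.

In the other two cases $\|u\|_X=\sup_Q|Q|^{-\tau}\|\1_{\widehat Q}u\|_Y$, with $Y=\ell^q(L^p)$ or $Y=L^p(\ell^q)$. We claim that the $A_{l,\mu}$ are uniformly bounded on $Y$. The shift of the index is harmless, so consider $(g_j)_j\mapsto(A_jg_j)_j$, where $A_j$ averages over balls of some radius $r_j$ and $g_j\ge0$. For $\ell^q(L^p)$ the claim is Minkowski's inequality. For $L^p(\ell^q)$ with $1\le q\le p<\infty$, let $v\ge0$ have norm one in $L^{(p/q)'}$. By Jensen's inequality and the symmetry of $A_j$,
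\[
\int\sum_j(A_jg_j)^q\,v\le\int\sum_jg_j^q\,A_jv\le\int\Big(\sum_jg_j^q\Big)\M v\lesssim\|g\|_{L^p(\ell^q)}^q,
\]
and we take the supremum over $v$. If $1<p<q\le\infty$, then $1\le q'<p'<\infty$, and the claim follows by duality because the operator is symmetric.

Now fix $Q\in\Qc$. The values of $A_{l,\mu}u$ on $\widehat Q$ depend only on the values of $u$ on the boxes $\widehat P$, where $P$ runs over the $3^n$ dyadic cubes of side $2^\mu\ell(Q)$ that contain $Q$ or are adjacent to the one containing $Q$. Hence
\[
|Q|^{-\tau}\|\1_{\widehat Q}A_{l,\mu}u\|_Y\lesssim|Q|^{-\tau}\sum_P\|\1_{\widehat P}u\|_Y\le3^n2^{\mu n\tau}\|u\|_X.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem::RH}
Let $u\ge0$ be measurable on $\Hb$, with $u(k,y)\le C(2^k+|y|)^L$ for some $C,L>0$. Suppose that for every $N>0$ there is a $C_N$ such that $u\le C_NT_Nu$ everywhere. Then
\begin{equation}\label{Eqn::RH}
(T_Nu)^r\le C_N^{1-r}\,T_{Nr}(u^r)\qquad\text{on }\Hb,\quad\text{for all }N>0\text{ and }0<r<1.
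\end{equation}
\end{lemma}

\begin{proof}
Fix $a\in\Hb$. Writing $w^{-N}u=(w^{-N}u)^{1-r}w^{-Nr}u^r$, we see that
\begin{equation}\label{Eqn::Split}
u\le B\,w(a,\cdot)^N\quad\Longrightarrow\quad T_Nu(a)\le B^{1-r}\,T_{Nr}(u^r)(a).
\end{equation}
By the hypothesis and \eqref{Eqn::Harnack} we may take $B=C_NT_Nu(a)$. This proves \eqref{Eqn::RH} at every point where $T_Nu$ is finite.

It remains to show that $T_Nu(a)$ is finite whenever $I:=T_{Nr}(u^r)(a)$ is. Take $M>\max(N,L+2n)$. Then $T_Mu(0,0)\lesssim\sum_k2^{k(2n+L-M)}<\infty$, so $T_Mu$ is finite everywhere by \eqref{Eqn::Harnack}. Thus \eqref{Eqn::RH} holds with $M$ in place of $N$, and for all $b$,
\[
u(b)^r\le C_M\,T_{Mr}(u^r)(b)\le C_M\,T_{Nr}(u^r)(b)\le C_M\,I\,w(a,b)^{Nr}.
\]
Now \eqref{Eqn::Split} with $B=(C_MI)^{1/r}$ gives $T_Nu(a)<\infty$.
\end{proof}

The constant in \eqref{Eqn::RH} does not involve $C$ or $L$. This is what allows us to treat every $f\in\Ss'(\Omega)$.

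\begin{prop}\label{Prop::Main}
Let $\phi$ be a Littlewood-Paley family associated with an open set $\Omega\subseteq\R^n$, and let $\psi$ be as in Lemma \ref{Lem::Psi}. For $f\in\Ss'(\Omega)$ the series
\begin{equation}\label{Eqn::E}
Ef:=\sum_{k=0}^\infty\psi_k\ast g_k,\qquad g_k:=\1_\Omega\cdot(\phi_k\ast f),
\end{equation}
converges in $\Ss'(\R^n)$ to an extension of $f$. For every regular $\theta$ we have
\begin{equation}\label{Eqn::Main}
\|(2^{js}\theta_j\ast Ef)_j\|_X\lesssim\|(2^{js}g_j)_j\|_X,
\end{equation}
with a constant independent of $f$ and $\Omega$.
\end{prop}

\begin{proof}
Let $F\in\Ss'(\R^n)$ extend $f$. Since $F$ is bounded by finitely many Schwartz seminorms, $|g_k(y)|\le C(2^k+|y|)^L$ for some $C,L$ depending on $F$. For $\varphi$ in a bounded subset of $\Ss(\R^n)$, \eqref{Eqn::AO1} with $j=0$ and $h=\varphi(-\cdot)$ gives
\[
|\langle\psi_k\ast g_k,\varphi\rangle|\lesssim2^{-Nk}\int(1+|y|)^{-N}|g_k(y)|\,dy\qquad\text{for all }N.
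\]
So the series converges. On $\Omega$ we have $\psi_k\ast g_k=\psi_k\ast\phi_k\ast F$, because $\psi_k$ is supported in $K$. Thus $Ef|_\Omega=f$ by Lemma \ref{Lem::Psi}.

Put $u(k,y):=2^{ks}|g_k(y)|$. Using \eqref{Eqn::AO2} with exponent $N+|s|$, and $2^{(j-k)s}\le w(a,b)^{|s|}$, we get for every $N>0$ and $(j,x)\in\Hb$,
\begin{equation}\label{Eqn::Ptwise}
2^{js}|\theta_j\ast Ef(x)|\le\sum_k2^{(j-k)s}\int|\theta_j\ast\psi_k(x-y)|\,u(k,y)\,dy\lesssim T_Nu(j,x).
\end{equation}
As $Ef$ extends $f$, we have $g_j=\1_\Omega\cdot(\phi_j\ast Ef)$. So the case $\theta=\phi$ of \eqref{Eqn::Ptwise} gives $u\le C_NT_Nu$ on all of $\Hb$, with $C_N$ depending only on $\phi,s,N$.

Choose $0<r<\min(1,p,q)$ and $N>2n/r+n\tau$. By \eqref{Eqn::Power}, Lemma \ref{Lem::RH}, and Lemma \ref{Lem::Bdd} for the space $X_r$,
\begin{equation}\label{Eqn::Key}
\|T_Nu\|_X^r=\|(T_Nu)^r\|_{X_r}\lesssim\|T_{Nr}(u^r)\|_{X_r}\lesssim\|u^r\|_{X_r}=\|u\|_X^r.
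\end{equation}
Together with \eqref{Eqn::Ptwise} this proves \eqref{Eqn::Main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::LP}]
We have to show that $\|f\|_{s,\Omega}\approx\|(2^{js}\1_\Omega\cdot(\phi_j\ast f))_j\|_X$.

\smallskip\noindent($\lesssim$) We have $\|f\|_{s,\Omega}\le\|Ef\|_{s,\R^n}$. Apply \eqref{Eqn::Main} with $\theta=\lambda$.

\smallskip\noindent($\gtrsim$) Apply Proposition \ref{Prop::Main} to the open set $\R^n$ and the family $\lambda$. Here $E$ is the identity, so
\begin{equation}\label{Eqn::Rn}
\|(2^{js}\theta_j\ast F)_j\|_X\lesssim\|F\|_{s,\R^n}\qquad\text{for every regular }\theta.
\end{equation}
If $\theta$ is supported in $K$, we restrict to $\Omega$ and take the infimum over the extensions $F$ of $f$. This gives
\begin{equation}\label{Eqn::Upper}
\|(2^{js}\1_\Omega\cdot(\theta_j\ast f))_j\|_X\lesssim\|f\|_{s,\Omega}.
\end{equation}
The case $\theta=\phi$ completes the proof.
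\end{proof}

The proof used nothing about $\Omega$ beyond \ref{Pd}. So Theorem \ref{Thm::LP} and \eqref{Eqn::Upper} hold for every open set that has an associated family, and in particular for orthogonal images of special Lipschitz domains.

For Theorem \ref{Thm::Der} we need two standard facts, which follow from the same estimates.

\begin{lemma}\label{Lem::Std}
We have $\|\partial_iF\|_{s-1,\R^n}\lesssim\|F\|_{s,\R^n}$ for $1\le i\le n$, and $\|\chi F\|_{s,\R^n}\lesssim_\chi\|F\|_{s,\R^n}$ for $\chi\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
The first bound is \eqref{Eqn::Rn} with $\theta_j=2^{-j}\partial_i\lambda_j$. For the second, use \eqref{Eqn::E} on $\R^n$ with $g_k=\lambda_k\ast F$ to write
\[
\lambda_j\ast(\chi F)(x)=\sum_k\int G(a,b)g_k(y)\,dy,\qquad G(a,b):=\int\lambda_j(x-z)\chi(z)\psi_k(z-y)\,dz.
\]
If $j\le k$, then $G(a,b)=h\ast\psi_k(x-y)$ with $h=\chi(x-\cdot)\lambda_j$. If $j>k$, then $G(a,b)=h\ast\lambda_j(x-y)$ with $h=\chi(y+\cdot)\psi_k$. In both cases \eqref{Eqn::AO1} applies uniformly, and gives $|G(a,b)|\lesssim2^{kn}w(a,b)^{-N}$ for every $N$. As in \eqref{Eqn::Ptwise} we get $2^{js}|\lambda_j\ast(\chi F)(x)|\lesssim T_Nu(j,x)$, and we conclude by \eqref{Eqn::Key}.
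\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Der}]
By Lemma \ref{Lem::Std} and the definition of the norms, for any open set $\Omega$,
\begin{equation}\label{Eqn::Easy}
\|\partial^\alpha f\|_{t,\Omega}\lesssim\|f\|_{s,\Omega}\qquad\text{whenever }t\le s-|\alpha|.
\end{equation}
This is one direction. The other follows by iteration once we show, for all $s\in\R$,
\begin{equation}\label{Eqn::m1}
\|f\|_{s,\Omega}\lesssim\|f\|_{s-1,\Omega}+\sum_{i=1}^n\|\partial_if\|_{s-1,\Omega}.
\end{equation}

First let $\Omega$ be an orthogonal image of a special Lipschitz domain, and let $\phi$ be an associated family. By \eqref{Eqn::Phi0},
\begin{equation}\label{Eqn::Div}
\phi_1(x)=\int_1^2\frac d{dt}\big(t^n\phi_0(tx)\big)dt=\sum_{i=1}^n\partial_i\theta_1^i(x),\qquad\text{where }\theta_1^i(x):=x_i\int_1^2t^{n-1}\phi_0(tx)\,dt.
\end{equation}
Each $\theta_1^i$ is a Schwartz function supported in $K$, and all its moments vanish by \eqref{Eqn::Phi0}. Complete it to a regular sequence $\theta^i$ with $\theta_0^i=0$. Then $\phi_j=2^{1-j}\sum_i\partial_i\theta_j^i$ for $j\ge1$. Hence on $\Omega$,
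\[
2^{js}|\phi_j\ast f|\le2^{j(s-1)}|\phi_j\ast f|+2\sum_{i=1}^n2^{j(s-1)}|\theta_j^i\ast\partial_if|,\qquad j\ge0,
\]
where the first term on the right accounts for $j=0$. Theorem \ref{Thm::LP} and \eqref{Eqn::Upper} now give \eqref{Eqn::m1}.

Next let $\Omega$ be a bounded Lipschitz domain. Cover $\overline\Omega$ by finitely many open sets $U_\nu$ such that $U_\nu\cap\Omega=U_\nu\cap\Omega_\nu$, with $\Omega_\nu$ as in the first case. Choose $\chi_\nu\in C_c^\infty(U_\nu)$ with $\sum_\nu\chi_\nu^2=1$ on $\overline\Omega$. For $\chi\in C_c^\infty(U_\nu)$ the maps $F|_\Omega\mapsto(\chi F)|_{\Omega_\nu}$ and $F|_{\Omega_\nu}\mapsto(\chi F)|_\Omega$ are well defined, and they are bounded for every $s$ by Lemma \ref{Lem::Std}. Therefore
\[
\|f\|_{s,\Omega}\lesssim\sum_\nu\|\chi_\nu f\|_{s,\Omega_\nu}\lesssim\sum_\nu\Big(\|\chi_\nu f\|_{s-1,\Omega_\nu}+\sum_i\|(\partial_i\chi_\nu)f+\chi_\nu\partial_if\|_{s-1,\Omega_\nu}\Big),
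\]
and the last expression is bounded by a multiple of the right side of \eqref{Eqn::m1}.
\end{proof}

\section{Further Remarks and Questions}

The question at the end of \cite[Section 4]{Yao} has a positive answer. The argument borrows from the coercive estimates of Aronszajn and Smith (see \cite{Sm}) the observation that every monomial of high degree is divisible by a pure power.

\begin{cor}\label{Cor::Pure}
Under the assumptions of Theorem \ref{Thm::Der},
\[
\|f\|_{\As_{p,q}^{s,\tau}(\Omega)}\approx\|f\|_{\As_{p,q}^{s-m,\tau}(\Omega)}+\sum_{i=1}^n\|\partial_i^mf\|_{\As_{p,q}^{s-m,\tau}(\Omega)}.
\]
\end{cor}

\begin{proof}
The bound $\gtrsim$ is \eqref{Eqn::Easy}. For the converse, apply Theorem \ref{Thm::Der} with order $nm$ and estimate each term by \eqref{Eqn::Easy}. If $|\alpha|<nm$, then $\|\partial^\alpha f\|_{s-nm,\Omega}\lesssim\|f\|_{s-1,\Omega}$. If $|\alpha|=nm$, then $\alpha_i\ge m$ for some $i$, and $\|\partial^\alpha f\|_{s-nm,\Omega}\lesssim\|\partial_i^mf\|_{s-m,\Omega}$. Thus
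\[
\|f\|_{s,\Omega}\lesssim\|f\|_{s-1,\Omega}+\sum_i\|\partial_i^mf\|_{s-m,\Omega}.
\]
Use this successively for $s,s-1,\dots,s-m+1$, and note that the norms increase with $s$.
\end{proof}

The characterization by Peetre maximal functions, an intermediate step in \cite{Ry,Yao}, is here a consequence of the proof. Indeed $w((j,x),(j,y))=1+2^j|x-y|$, so the inequalities $u\le C_NT_Nu$ and \eqref{Eqn::Harnack} give
\[
2^{js}\sup_{y\in\Omega}\frac{|\phi_j\ast f(y)|}{(1+2^j|x-y|)^N}\le C_NT_Nu(j,x).
\]
By \eqref{Eqn::Key} and Theorem \ref{Thm::LP}, the $X$-norm of the left side is equivalent to $\|f\|_{s,\Omega}$ when $N>2n/\min(1,p,q)+n\tau$. We have not tried to optimize this range of $N$.

Yao also asks whether \ref{Pc} can be replaced by a Tauberian condition. Our proof uses \ref{Pc} to construct $\psi$ in Lemma \ref{Lem::Psi}, and we do not address that question.

\end{document}
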